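# A short proof of the fundamental gap estimate for small horoconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khan, Saha and Tuerkoen bounded from below the fundamental gap of a horoconvex domain in $\mathbb H^2$ of diameter $D<0.516\ldots$. We give a one-page reduction of their theorem to the Euclidean gap theorem, using only a choice of coordinates, the incircle of a triangle and the min–max principle. It yields the stronger bound $3\pi^2/D^2-9\pi^2/4-54$, whose leading constant is optimal. We also include a complete short proof of the Euclidean theorem, so the paper depends only on textbook facts.

## 1. Introduction

Let $\Omega$ be a bounded domain in the hyperbolic plane $\mathbb H^2$ of curvature $-1$, with diameter $D$ and Dirichlet eigenvalues $\lambda_1<\lambda_2\le\cdots$. It is *horoconvex* if every point of $\partial\Omega$ lies on the boundary of an open horodisc containing $\Omega$. We assume no smoothness of $\partial\Omega$.

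The main theorem of [KST] is the following.

**Theorem A** (Khan–Saha–Tuerkoen [KST, Theorem 1.1]). *If $\Omega\subset\mathbb H^2$ is horoconvex and $D<2\operatorname{arccsch}(2\sqrt{11/3})$, then*
$$\lambda_2-\lambda_1\ \ge\ \frac{32}{3(7+\sqrt{33})}\,\frac{\pi^2}{D^2}+\frac43 .$$

### Previous work

Andrews and Clutterbuck [AC] proved that the gap of a convex Euclidean domain is at least $3\pi^2/D^2$. For geodesically convex hyperbolic domains there is no positive lower bound in terms of $D$ [B+]. Nguyen, Stancu and Wei [NSW] asked for such a bound for horoconvex domains, and Theorem A was the first answer. Its proof passes to a sphere of optimized radius and establishes log-concavity of the ground state there by a continuity method. It then applies a Neumann eigenvalue estimate and the hyperbolic Jung theorem.

The later results are these.

- Khan and Tuerkoen [KT] adapted the method of [AC] to conformally flat metrics and obtained a positive bound for every diameter and dimension.
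- Wei and Xiao [WX] proved log-concavity of the ground state on small horoconvex domains in $\mathbb H^n$, using a curvature flow and a constant rank argument. They deduced $\lambda_2-\lambda_1\ge e^{-c(n)D}\pi^2/D^2$. They note that [KT] is stronger as $D\to0$.
- Dai, Ennis, Nguyen and Wei [DENW2] proved log-concavity on all bounded smooth horoconvex domains in $\mathbb H^2$. They use Killing fields, a boundary-zero count of Grossi and Provenzano, the local structure of nodal sets and a Jordan curve argument. Zhang and Zhou [ZZ] proved log-concavity in all dimensions by domain deformation.
- For large $D$ the sharp order is $D^{-3}$ [NSW, DENW1]; see also [P].

The shortest earlier route I know to a bound like Theorem A starts from [DENW2]. One then passes to a weighted Neumann problem [SWYY] and applies an eigenvalue comparison theorem under a negative Bakry–Émery curvature bound [BQ].

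### What is new

We prove the following by a direct comparison of Rayleigh quotients.

**Theorem 1.** *Every bounded horoconvex domain $\Omega\subset\mathbb H^2$ satisfies*
$$\lambda_2-\lambda_1\ \ge\ \frac{3\pi^2}{D^2}-\frac{9\pi^2}{4}-54 .$$

**Theorem 1 implies Theorem A.** Since $\operatorname{arccsch}t<1/t$ for $t>0$, the hypothesis of Theorem A gives $D^{-2}>11/3$. Since $\sqrt{33}>5.7$, the constant $c=32/(3(7+\sqrt{33}))$ is less than $0.84$. Using $\pi^2>9.8$, we get
$$\lambda_2-\lambda_1-\frac{c\pi^2}{D^2}\ >\ \Big(2.16\cdot\frac{11}{3}-\frac94\Big)\pi^2-54\ =\ 5.67\,\pi^2-54\ >\ \frac43. \qquad\square$$

All the earlier small-diameter arguments rest on a concavity estimate for the hyperbolic ground state. Ours uses no property of hyperbolic eigenfunctions. The idea is to put a diameter of $\Omega$ on the axis of the *strip model*. If $\Omega$ reaches height $h$ from the axis, the metric is Euclidean up to a relative error $h^2$, while the first eigenvalue is $O(h^{-2})$. The loss in the gap is therefore bounded, however thin $\Omega$ is.

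We compare with the following flat result. Throughout, $\mu_1<\mu_2\le\cdots$ denote Euclidean Dirichlet eigenvalues.

**Theorem E** (Andrews–Clutterbuck [AC]). *A bounded convex domain in $\mathbb R^2$ of diameter $d$ satisfies $\mu_2-\mu_1\ge3\pi^2/d^2$.*

Section 2 is the whole new argument. Section 3 proves Theorem E, so that no difficulty is left inside a citation. Theorem 1 has content only for $D<0.623\ldots$, so it does not replace the results above on large diameters, higher dimensions or log-concavity.

## 2. Proof of Theorem 1

The map $\zeta=e^{x+iy}$ identifies the half-plane model $\{\operatorname{Re}\zeta>0\}$, whose metric is $|d\zeta|^2/(\operatorname{Re}\zeta)^2$, with the strip
$$S=\{(x,y):|y|<\pi/2\},\qquad g=\frac{dx^2+dy^2}{\cos^2y}.$$
Euclidean distances in $S$ are at most hyperbolic distances. The two agree on the axis $y=0$, which is a geodesic.

Choose $p,q\in\overline\Omega$ at hyperbolic distance $D$, and move $\Omega$ by an isometry so that both lie on the axis. Then the Euclidean diameter of $\Omega$ is also $D=|p-q|$.

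**Step 1: $\Omega$ is convex in the Euclidean sense.** The horodiscs of the half-plane are the sets $\{\operatorname{Re}\zeta>a\}$ and $\{|\zeta-a-ib|<a\}$, with $a>0$ and $b\in\mathbb R$. In the strip they become
$$ae^{-x}<\cos y\qquad\text{and}\qquad e^x+b^2e^{-x}<2a\cos y+2b\sin y .$$
Both have the form $A(x)<B(y)$, with $A''=A>0$ and $B''=-B$. The set $I=\{|y|<\pi/2:B(y)>0\}$ is an interval, because $B(y)/\cos y$ is monotone. The horodisc lies in $\mathbb R\times I$, where $A(x)-B(y)$ is a convex function. Hence every horodisc is Euclidean convex.

The Euclidean convex hull of $\Omega$ therefore lies in every open horodisc containing $\Omega$. By horoconvexity, the hull contains no point of $\partial\Omega$. Being connected, it equals $\Omega$.

**Step 2: a triangle.** Let $h>0$ be the maximum of $|y|$ on $\overline\Omega$, attained at a point $z$. One of $p,q$ is at horizontal distance at least $D/2$ from $z$, so
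$$h^2\le\tfrac34D^2. \tag{1}$$

By Step 1, the interior of the Euclidean triangle $pqz$ lies in $\Omega$. This triangle has area $Dh/2$ and perimeter at most $3D$, so its inscribed disc has radius $r\ge h/3$. Let $\rho$ be the distance to the centre of that disc. The test function $(r^2-\rho^2)_+$ gives
$$\mu_1\le\frac{2\pi r^4}{\pi r^6/3}=\frac6{r^2}\le\frac{54}{h^2}. \tag{2}$$

**Step 3: min–max.** The Dirichlet integral is conformally invariant in two dimensions. So the hyperbolic Rayleigh quotient of $f$ is
$$\frac{\int_\Omega (f_x^2+f_y^2)\,dx\,dy}{\int_\Omega f^2\sec^2y\,dx\,dy}.$$
It lies between $\cos^2h$ times the Euclidean quotient and the Euclidean quotient itself. The min–max principle, Step 1 and Theorem E give
$$\lambda_1\le\mu_1,\qquad \lambda_2\ \ge\ \mu_2\cos^2h\ \ge\ \Big(\mu_1+\frac{3\pi^2}{D^2}\Big)(1-h^2).$$
Subtracting, and using (1) and (2), we obtain
$$\lambda_2-\lambda_1\ \ge\ \frac{3\pi^2}{D^2}-\frac{3\pi^2h^2}{D^2}-h^2\mu_1\ \ge\ \frac{3\pi^2}{D^2}-\frac{9\pi^2}{4}-54. \qquad\blacksquare$$

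## 3. Proof of the Euclidean theorem

This section is a condensed form of the two-point argument of [AC], in the elliptic version due to Ni [Ni]. The use of the quotient of eigenfunctions comes from [SWYY]. We need only the smoothness of eigenfunctions up to a smooth boundary and Hopf's lemma.

### Setup

Let $U\ni0$ be a bounded convex domain of diameter $d$. For $0<\varepsilon<1$ there is a domain $U'$, with smooth boundary of positive curvature, such that $(1-\varepsilon)U\subset U'\subset U$. To obtain it, mollify the support function of $(1-\varepsilon/2)U$ and add a small positive constant. Then
$$\mu_j(U)\le\mu_j(U')\le(1-\varepsilon)^{-2}\mu_j(U).$$
So we may assume that $\partial U$ is smooth with curvature $\kappa>0$.

Let $u>0$ and $u_2$ be first and second eigenfunctions, and let $\nu$ be the outer unit normal. By Hopf's lemma, $\nabla u=-|\nabla u|\nu\ne0$ on $\partial U$. Fix $0<k<\pi/d$. It suffices to prove that $\gamma:=\mu_2-\mu_1\ge3k^2$.

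For distinct $p,q\in\overline U$, write
$$s=\frac{|q-p|}2,\qquad e=\frac{q-p}{|q-p|},\qquad [f]=f(q)-f(p).$$
Then $0<ks\le kd/2<\pi/2$. By strict convexity,
$$e\cdot\nu(q)>0\ \text{ if }q\in\partial U,\qquad e\cdot\nu(p)<0\ \text{ if }p\in\partial U. \tag{3}$$

Let $e^\perp$ be a unit vector orthogonal to $e$. For a function of $(p,q)$, let $L$ denote the sum of its second derivatives at $t=0$ along the two motions
$$(p-te,\ q+te)\qquad\text{and}\qquad(p+te^\perp,\ q+te^\perp).$$
Both motions keep $e$ fixed. The first changes $s$ to $s+t$, and the second keeps $s$ fixed. Hence
$$L[f]=[\Delta f],\qquad L\,\phi(s)=\phi''(s).$$

### The first eigenfunction

**Lemma 2.** *The vector field $X=-\nabla\log u$ satisfies $[X]\cdot e\ge2k\tan ks$ for all distinct $p,q\in U$.*

*Proof.* Put $\psi(s)=k\tan ks$, so that $\psi'>0$ and $\psi''=2\psi\psi'$. Suppose that
$$Z=[X]\cdot e-2\psi(s)$$
has a negative infimum, possibly $-\infty$. Take a minimizing sequence $(p_j,q_j)\to(p,q)\in\overline U\times\overline U$ whose directions $e_j$ converge to some $e_\infty$.

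*First, $p\ne q$.* Suppose that $p=q$. By the mean value theorem,
$$Z(p_j,q_j)=2s_j\,\frac{(\nabla u\cdot e_j)^2-u\,\nabla^2u(e_j,e_j)}{u^2}(z_j)-2\psi(s_j)$$
for some points $z_j\to p$ in $U$. If $p\in U$, the fraction is bounded. If $p\in\partial U$, its numerator is eventually positive. Indeed, either $\nabla u(p)\cdot e_\infty\ne0$, or $e_\infty$ is tangent to $\partial U$ and $\nabla^2u(e_\infty,e_\infty)=-\kappa|\nabla u|<0$ at $p$. Since $s_j\to0$, in all cases $\liminf Z(p_j,q_j)\ge0$, a contradiction.

*Next, $p,q\in U$.* If $q\in\partial U$, then $X(q_j)\cdot e_j\to+\infty$, by (3) and Hopf's lemma. Likewise $-X(p_j)\cdot e_j\to+\infty$ if $p\in\partial U$. All other terms of $Z$ stay bounded, so either case would force $Z(p_j,q_j)\to+\infty$.

Thus $Z$ attains a negative minimum at a pair of distinct interior points. The eigenvalue equation reads $\operatorname{div}X=\mu_1+|X|^2$. Since $X$ is a gradient, differentiating gives $\Delta X=2(X\cdot\nabla)X$. Move $p$ and $q$ with velocities $X(p)$ and $X(q)$. The first derivative of $Z$ vanishes, that is,
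$$0=\tfrac12[\Delta X]\cdot e+\frac{([X]\cdot e^\perp)^2}{2s}-\psi'\,[X]\cdot e .$$
Hence $[\Delta X]\cdot e\le2\psi'\,[X]\cdot e$. The second derivative test now gives the contradiction
$$0\le LZ=[\Delta X]\cdot e-4\psi\psi'\le2\psi'Z<0. \qquad\square$$

### The gap

The quotient $w=u_2/u$ is smooth on $\overline U$, because both functions vanish on $\partial U$ and $\nabla u\ne0$ there. It satisfies $u\Delta w+2\nabla u\cdot\nabla w=-\gamma uw$ on $\overline U$. Therefore
$$\Delta w=2X\cdot\nabla w-\gamma w\ \text{ in }U,\qquad \partial_\nu w=0\ \text{ on }\partial U .$$

Since $w$ is Lipschitz and not constant, the number $M=\sup_{p\ne q}\,[w]/\sin ks$ is finite and positive. For $0<m<M$, the function
$$F=[w]-m\sin ks$$
has a positive maximum on $\overline U\times\overline U$, necessarily at a pair with $p\ne q$. Neither point lies on $\partial U$: by (3) and $\partial_\nu w=0$, moving such a point inward along the normal would increase $F$.

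At this maximum, the first derivative test gives $\nabla w(p)=\nabla w(q)=\tfrac12mk\cos(ks)\,e$. The second derivative test and Lemma 2 give
$$0\ \ge\ LF\ =\ mk\cos(ks)\,[X]\cdot e-\gamma[w]+mk^2\sin ks\ \ge\ (3mk^2-\gamma M)\sin ks .$$
So $\gamma\ge3k^2m/M$. Letting $m\to M$ and then $k\to\pi/d$ proves Theorem E. $\blacksquare$

## 4. Two remarks

**The constant $3\pi^2$ is optimal.** For $\eta<1$, a $1\times\eta$ rectangle has $d^2(\mu_2-\mu_1)=3\pi^2(1+\eta^2)$. Replace its four defining half-planes by very large discs. This gives an intersection $U$ of four discs with $d^2(\mu_2-\mu_1)$ as close to $3\pi^2$ as we wish.

For small $t$, place $tU$ in the Poincaré disc. It is an intersection of four hyperbolic discs, so it is horoconvex. Within distance $O(t)$ of the origin the metric is $4+O(t^2)$ times the Euclidean one. Hence $D^2(\lambda_2-\lambda_1)\to d^2(\mu_2-\mu_1)$ as $t\to0$. Together with Theorem 1, this shows that
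$$\lim_{\delta\to0}\ \inf\big\{D^2(\lambda_2-\lambda_1):\ \Omega\text{ horoconvex},\ D\le\delta\big\}=3\pi^2 .$$

**The role of horoconvexity.** It is used only in Step 1. The convexity of horodiscs in the strip is a case of a classical fact going back to Study: a conformal map of a disc onto a convex domain sends subdiscs to convex sets. Geodesically convex domains need not be convex in the strip, which is why the argument does not conflict with the examples of [B+].
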